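\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage,parskip,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varpi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\textnormal{\textsf{RE}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\onenorm}[1]{\lVert#1\rVert_1}
\newcommand{\twonorm}[1]{\lVert#1\rVert_2}
\newcommand{\fnorm}[1]{\lVert#1\rVert_F}
\newcommand{\snorm}[1]{\lVert#1\rVert_*}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[1]{\langle#1\rangle}
\let\hat\widehat

\begin{document}

\title{A short proof of the error bounds for errors-in-variables\\
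models with dependent measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the regression problem
\[
y=X_0\beta^*+\e,\qquad X=X_0+W,
\]
in which only $y\in\R^f$ and $X\in\R^{f\times m}$ are seen. The design
$X_0$ has independent subgaussian rows, while the measurement error $W$ has
independent subgaussian columns. Rudelson and Zhou proved $\ell_1$ and $\ell_2$
error bounds for a Lasso-type estimator of a sparse $\beta^*$ in this model.

We give a short proof of their theorem, under fewer hypotheses. The only outside
result we use is the Hanson--Wright inequality for a single quadratic form. The
restricted eigenvalue condition for the corrected gram matrix, which is the main
difficulty, follows from one union bound over averages of signed coordinate
vectors and one variance computation. We also give a short proof of their
$\ell_q$ bounds for the Conic programming estimator.
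\end{abstract}

\section{Introduction}

A data matrix may have correlated rows and correlated columns at the same time.
One way to model this is to add a signal matrix with independent rows to a noise
matrix with independent columns. The covariance of the result is a Kronecker sum
$A\otimes I_f+I_m\otimes B$. Rudelson and Zhou~\cite{RZ15} studied sparse
regression on covariates that are observed in this way:
\begin{equation}\label{eq:model}
y=X_0\beta^*+\e\in\R^f,\qquad X=X_0+W\in\R^{f\times m}.
\end{equation}
They showed that a $d$-sparse $\beta^*$ can be estimated from one pair $(y,X)$
at the rate $\sqrt{d\log m/f}$, without knowing the covariance of $W$. An
expanded version of their paper appeared as~\cite{RZ17}, and the results were
applied to spatio-temporal data in~\cite{PSZ17}. Our purpose is to prove the main
theorem of~\cite{RZ15} by a much shorter argument.

\subsection{The model and the method}\label{sec:model}

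Let $A_{m\times m}$ and $B_{f\times f}$ be positive semidefinite. We take
\[
X_0=Z_1A^{1/2},\qquad W=B^{1/2}Z_2,
\]
where the entries of $Z_1,Z_2\in\R^{f\times m}$ and of $\e$ are jointly
independent and have mean zero. The entries of $Z_1$ and $Z_2$ have variance $1$
and $\psi_2$ norm at most $K$, where $K\ge1$. Those of $\e$ have $\psi_2$ norm at
most $M_\e$, where $M_\e>0$. Here
$\norm{V}_{\psi_2}=\inf\{t>0:\E\exp(V^2/t^2)\le2\}$.

As in~\cite{RZ15}, the normalization $\tr(A)=m$ is known. This gives an
estimate $\hat\tau_B$ of $\tau_B:=\tr(B)/f$, with which the gram matrix is
corrected:
\[
\hat\tau_B=\Big(\frac{\fnorm{X}^2}{mf}-1\Big)_+,\qquad
\hat\Gamma=\frac1fX^TX-\hat\tau_BI_m,\qquad
\hat\gamma=\frac1fX^Ty.
\]
The \emph{Lasso-type estimator}, which goes back to Loh and
Wainwright~\cite{LW12}, is any solution $\hat\beta$ of
\begin{equation}\label{eq:lasso}
\min_{\onenorm{\beta}\le R}\ \tfrac12\beta^T\hat\Gamma\beta
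-\ip{\hat\gamma,\beta}+\lambda\onenorm{\beta}.
\end{equation}
The \emph{Conic programming estimator} of Belloni, Rosenbaum and
Tsybakov~\cite{BRT17} is given by any solution $(\hat\beta,\hat t\,)$ of
\begin{equation}\label{eq:conic}
\min\big\{\onenorm{\beta}+\lambda t\ :\
\norm{\hat\gamma-\hat\Gamma\beta}_\infty\le\mu t+\omega,\
\twonorm{\beta}\le t\big\}.
\end{equation}

\subsection{Our contributions}

The main task in the analysis of~\eqref{eq:lasso} is to bound $v^T\hat\Gamma v$
from below for all $v$ at once. In~\cite{RZ15}, the matrix $\hat\Gamma-A$ is split
into four parts. Three of them are bounded on sparse vectors by net arguments.
The fourth is the error in $\hat\tau_B$, which takes three further concentration
bounds. A convex hull lemma carries the estimate to a cone, and rescaling carries
it to the complement of the cone. The resulting parameters, which depend on an
implicitly defined sparsity level, are then matched to $d$ and $\lambda$.

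We replace all of these steps by the following argument. A vector $v$ with
$\onenorm{v}=1$ is the mean of a random average $z$ of $k$ signed coordinate
vectors. If $z'$ is an independent copy of $z$, then
\begin{equation}\label{eq:idea}
v^T(\hat\Gamma-A)v=\E_{z,z'}\,z^T(\hat\Gamma-A)z'.
\end{equation}
The pair $(z,z')$ lies in a fixed set of at most $(2m)^{2k}$ pairs, so one union
bound controls the right side for every $v$. Since~\eqref{eq:idea} is an
identity, there is no approximation error. We do not split $X^TX$, because $Xz$
is a linear image of a single vector with independent coordinates. The error in
$\hat\tau_B$ needs no concentration bound of its own, because it is controlled by
the diagonal entries, which the union bound already covers.

The argument uses neither the sparse eigenvalues of $A$ nor the effective rank of
$B$. It therefore proves a more general statement, Theorem~\ref{thm:lasso}, from
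which we read off the theorem of~\cite{RZ15} in Corollary~\ref{cor:RZ}.

\subsection{Discussion}

Sampling coordinate vectors in this way is Maurey's empirical
method~\cite{Pis81}. Rudelson and Zhou applied it to restricted eigenvalues
in~\cite{RZ13}. The closest precedent for our argument is Oliveira's transfer
principle~\cite[Lemma~5.1]{Oli13}; see also Lecu\'e and
Mendelson~\cite[Lemma~2.7]{LM17}. That principle uses one Maurey sample to extend
a quadratic inequality from all sparse vectors to all vectors. It could replace
the convex hull lemma in~\cite{RZ15}, but its hypothesis, a uniform bound over
sparse vectors, would remain to be proved, for instance by nets or by the
chaining bounds of~\cite{KMR14}. We skip that stage by using concentration only
at the points the sample can reach.

The finiteness of this set of points has been used elsewhere, in quadratic
optimization over the simplex~\cite{BdK02,Nes03} and in bounds on Gaussian
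widths~\cite{Bel19}. Sampling the two arguments of a bilinear form independently
is familiar from bimatrix games~\cite{LMM03}.

Our deterministic arguments are known ones. Using the side constraint
in~\eqref{eq:lasso} to absorb the nonconvexity into the penalty is due to Loh and
Wainwright~\cite{LW12,LW15}. The feasibility and cone arguments
for~\eqref{eq:conic} are from~\cite{BRT17}. The use of the Hanson--Wright
inequality in this model is from~\cite{RZ15}.

\section{Assumptions and preliminary results}\label{sec:prelim}

\textbf{Notation.} For a matrix, $\twonorm{\cdot}$, $\fnorm{\cdot}$ and
$\norm{\cdot}_{\max}$ are the operator norm, the Frobenius norm and the largest
absolute entry. The coordinate vectors of $\R^m$ are $e_1,\dots,e_m$, and $v_J$
is the restriction of $v$ to $J$. We write $S=\supp(\beta^*)$, $d=\abs{S}$,
$a_{\max}=\max_jA_{jj}$, and
\[
r=\sqrt{\frac{\log m}{f}},\qquad
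\alpha=\frac{\lambda_{\min}(A)}2,\qquad
\vp=a_{\max}+\tau_B,\qquad
D=a_{\max}+\twonorm{B}.
\]
The model of Section~\ref{sec:model} and assumption (A1) are in force throughout.
We say when (A2) is needed.
\begin{enumerate}
\item[(A1)] $\tr(A)=m$, $m\ge2$ and $f\ge\log m$.
\item[(A2)] $\lambda_{\min}(A)>0$.
\end{enumerate}
Thus $r\le1$ and $2\alpha\le1\le a_{\max}\le\vp\le D$. The next definition is used
only for the Conic programming estimator.

\begin{definition}[Restricted eigenvalue condition~\cite{BRT09}]
The condition $\RE(s,k_0,A^{1/2})$ holds with parameter $\kappa$ if
$\twonorm{v_J}^2\le\kappa^2\,v^TAv$ whenever $\abs{J}\le s$ and
$\onenorm{v_{J^c}}\le k_0\onenorm{v_J}$.
\end{definition}

Let $\Delta=\frac1fX^TX-A-\tau_BI_m$, so that $\E\Delta=0$. Since
$\hat\tau_B=(\tau_B+\tr(\Delta)/m)_+$ and $\tau_B\ge0$,
\begin{equation}\label{eq:trace}
\hat\Gamma-A=\Delta-(\hat\tau_B-\tau_B)I_m,\qquad
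\abs{\hat\tau_B-\tau_B}\le\max_j\abs{\Delta_{jj}}.
\end{equation}
We measure vectors in the Hilbert norm given by
\[
\snorm{u}^2=\twonorm{u}^2+u^TAu/a_{\max},
\qquad\text{for which}\quad\snorm{e_j}^2\le2.
\]
List the entries of $Z_1$, $Z_2$ and $K\e/M_\e$ in one vector $g$. Its coordinates
are independent and centered, with $\psi_2$ norm at most $K$. For $u\in\R^m$, write
$Xu=L_ug$ with a deterministic matrix $L_u$. Only coordinates of variance $1$
enter $Xu$, so $L_uL_u^T$ is the covariance matrix of $Xu$, namely
$(u^TAu)I_f+\twonorm{u}^2B$. Taking its trace and its norm gives
\begin{equation}\label{eq:Lu}
\fnorm{L_u}^2\le f\vp\snorm{u}^2,\qquad
\twonorm{L_u}^2\le D\snorm{u}^2.
\end{equation}
Substituting~\eqref{eq:Lu} into the Hanson--Wright inequality, as we do in
Appendix~\ref{sec:aux}, gives our one probabilistic tool.

\begin{lemma}\label{lem:pair}
There is an absolute constant $C_1\ge1$ with the following property. Fix
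$u\in\R^m$, a matrix $L$ with $Lg\in\R^f$, and $k\ge1$. With probability at least
$1-2m^{-7k}$,
\[
\tfrac1f\big|\ip{Xu,Lg}-\E\ip{Xu,Lg}\big|
\le C_1K^2\big(r\sqrt{k\vp}+kr^2\sqrt D\,\big)\snorm{u}\twonorm{L}.
\]
\end{lemma}

Section~\ref{sec:main} states the results and compares them with those
of~\cite{RZ15}. Section~\ref{sec:RE} contains the sampling argument, and
Section~\ref{sec:stoc} the entrywise bounds. The theorems are deduced in
Sections~\ref{sec:prooflasso} and~\ref{sec:proofconic}.

\section{Main results}\label{sec:main}

Put $C_2=288C_1^2$.

\begin{theorem}[The Lasso-type estimator]\label{thm:lasso}
Assume (A2). Let $R\ge\onenorm{\beta^*}$ and
\begin{equation}\label{eq:lambda}
\lambda\ge C_2KDr\,
\max\Big\{K\twonorm{\beta^*}+M_\e,\ \frac{K^3\vp Rr}{\alpha}\Big\}.
\end{equation}
With probability at least $1-4/m^3$, every solution of~\eqref{eq:lasso} satisfies
\begin{equation}\label{eq:rates}
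\twonorm{\hat\beta-\beta^*}\le\frac4\alpha\lambda\sqrt d,\qquad
\onenorm{\hat\beta-\beta^*}\le\frac4\alpha\lambda d.
\end{equation}
\end{theorem}

To state the theorem of Rudelson and Zhou we recall their parameters. There $C_0$
is a sufficiently large absolute constant, $c'>0$ satisfies $c'K^4\le1$, and
$C=C_0/\sqrt{c'}$. For us, any $C_0\ge C_2/8$ and any such $c'$ will do. Let
$\rho_{\max}(s,A)\ge a_{\max}$ be the largest $s$-sparse eigenvalue of $A$, and
put $\vp(s)=\rho_{\max}(s,A)+\tau_B$. Let $s_0\ge1$ be the largest integer with
$\sqrt{s_0}\,\vp(s_0)\le\lambda_{\min}(A)/(32Cr)$, and set
\[
M_A=\frac{64C\vp(s_0)}{\lambda_{\min}(A)},\qquad
D_2=2(\twonorm{A}+\twonorm{B}).
\]

\begin{corollary}[{\cite[Theorem~2]{RZ15}}]\label{cor:RZ}
Assume (A2). Let $\phi b_0^2\le\twonorm{\beta^*}^2\le b_0^2$ with $b_0>0$ and
$0<\phi\le1$, and let
\[
d\le\frac{c'\phi K^4}{128M_A^2}\,\frac{f}{\log m},\qquad
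R=b_0\sqrt d,\qquad
\lambda\ge4C_0D_2K\big(K\twonorm{\beta^*}+M_\e\big)\sqrt{\frac{\log m}f}.
\]
Then~\eqref{eq:rates} holds for every solution of~\eqref{eq:lasso}, with
probability at least $1-4/m^3$.
\end{corollary}

\textbf{Discussions.}
The corollary contains the whole of~\cite[Theorem~2]{RZ15}. That theorem has the
constants $20$ and $80$ in~\eqref{eq:rates} and the probability $1-16/m^3$. It
assumes $\fnorm{B}^2/\twonorm{B}^2\ge\log m$, which implies our condition
$f\ge\log m$. It also makes the following assumptions, none of which we need:
$m$ is large and $f\le m$; the condition number of $A$ is $O(1/r)$;
$\tau_B=O(\twonorm{A})$; $M_\e^2\le\phi K^2b_0^2$; and
\[
\frac{\tr(B)}{\twonorm{B}}\ge
16c'K^4\frac f{\log m}\log\frac{3eM_A^3\,m\log m}{2f}.
\]

We turn to the second estimator. Set
\begin{equation}\label{eq:mu0}
\mu_0=8C_1K^2Dr,\qquad
\omega_0=2C_1KM_\e\big(\sqrt\vp+r\sqrt D\,\big)r.
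\end{equation}

\begin{theorem}[The Conic programming estimator]\label{thm:conic}
Let $\lambda>0$ and $d\ge1$. Assume $\RE(d,1+\lambda,A^{1/2})$ with parameter
$\kappa$, and put $\Lambda=(2+\lambda)^2\kappa^2$. Let $\mu\ge\mu_0$,
$\omega\ge\omega_0$ and
\begin{equation}\label{eq:dconic}
(1+1/\lambda)\,\mu\Lambda d\le\tfrac12.
\end{equation}
Write $\xi=\mu\twonorm{\beta^*}+\omega$. With probability at least $1-4/m^3$, for
every solution of~\eqref{eq:conic} and all $1\le q\le2$, the error
$v=\hat\beta-\beta^*$ satisfies
\[
\norm{v}_q\le4\Lambda\xi d^{1/q},\qquad
\tfrac1f\twonorm{X_0v}^2\le24\Lambda\xi^2d,\qquad
\tfrac1f\twonorm{Xv}^2\le(24+16\Lambda\tau_B)\Lambda\xi^2d.
\]
\end{theorem}

\textbf{Discussions.}
In~\cite[Theorem~3]{RZ15} the hypotheses include the stronger condition
$\RE(2d,3(1+\lambda),A^{1/2})$, the bound $\fnorm{B}^2/\twonorm{B}^2\ge\log m$,
and $d\le c_0/r$. The tuning parameters are $\mu\asymp D_2K^2r$ and
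$\omega\asymp(\sqrt{\tau_B}+\sqrt{a_{\max}})KM_\e r$. The hypothesis on $B$ gives
$r^2\twonorm{B}\le\tau_B$, and hence $r^2D\le\vp$. So these parameters, with large
enough absolute constants, are at least $\mu_0$ and $\omega_0$.
Condition~\eqref{eq:dconic} then reads $d\le c_0/r$, and
$\xi=O\big(D_2K^2r(\twonorm{\beta^*}+M_\e/K)\big)$ gives their rates.

Two points in this comparison follow the proof in~\cite{RZ15} rather than the
printed statement. First, in that proof, as here, the constants in the error
bounds depend on $\lambda$ and the $\RE$ parameter, and $c_0$ must be small in
terms of these and of $D_2K^2$. Second, the prediction bound there is printed for
$Xv$, but the argument bounds $X_0v$. We give both, and our constant for $Xv$
depends also on $\tau_B$.

\section{Lower and Upper RE conditions}\label{sec:RE}

The following lemma is the heart of the proof. It gives the Lower-$\RE$ and
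Upper-$\RE$ conditions of~\cite{LW12} together.

\begin{lemma}\label{lem:RE}
Assume (A2), and let $\delta=12C_1^2K^4\vp Dr^2/\alpha$. With probability at least
$1-2/m^3$,
\[
\abs{v^T(\hat\Gamma-A)v}\le\tfrac12v^TAv+6\delta\onenorm{v}^2
\qquad\text{for all }v\in\R^m.
\]
In particular, $v^T\hat\Gamma v\ge\alpha\twonorm{v}^2-6\delta\onenorm{v}^2$ for all
$v$.
\end{lemma}

\begin{proof}
Let $k=\lceil\alpha/(4\delta)\rceil$ and
$\eta=C_1K^2(r\sqrt{k\vp D}+kr^2D)$. Apply $x\le\alpha/4+x^2/\alpha$ to the first
term of $3\eta$, and $1\le C_1K^2\vp/\alpha$ to the second. This gives
$3\eta\le\alpha/4+k\delta$. Since $\alpha/4\le k\delta\le\alpha/4+\delta$, we get
\begin{equation}\label{eq:eta}
3\eta\le\alpha/2+\delta\qquad\text{and}\qquad3\eta\le2k\delta.
\end{equation}

\emph{The union bound.} Let $\Pi$ be the set of averages of $k$ vectors from
$\{\pm e_1,\dots,\pm e_m\}$, with repetitions allowed. Then
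$\abs{\Pi}^2\le(2m)^{2k}\le m^{4k}$. For each $z,z'\in\Pi$, apply
Lemma~\ref{lem:pair} with $u=z$ and $L=L_{z'}$, and use~\eqref{eq:Lu}. With
probability at least $1-2m^{-3k}$, all these pairs satisfy
$\abs{z^T\Delta z'}\le\eta\snorm{z}\snorm{z'}$. Fix an outcome in this event. Each
$e_j$ lies in $\Pi$, so $\abs{\Delta_{jj}}\le2\eta$, and~\eqref{eq:trace} gives
\begin{equation}\label{eq:grid}
\abs{z^T(\hat\Gamma-A)z'}\le3\eta\snorm{z}\snorm{z'}
\qquad\text{for all }z,z'\in\Pi.
\end{equation}

\emph{The variance computation.} By homogeneity, assume $\onenorm{v}=1$. Let $Y$
equal $\operatorname{sign}(v_j)e_j$ with probability $\abs{v_j}$, so that
$\E Y=v$ and $\snorm{Y}^2\le2$. Let $z\in\Pi$ be the average of $k$ independent
copies of $Y$, and let $z'$ be an independent copy of $z$. Expectations now refer
to this sampling only. Since $\snorm{\cdot}$ is a Hilbert norm,
\[
\E\snorm{z}^2=\snorm{v}^2+\frac{\E\snorm{Y}^2-\snorm{v}^2}k
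\le\snorm{v}^2+\frac2k.
\]
By~\eqref{eq:idea}, \eqref{eq:grid} and~\eqref{eq:eta},
\[
\abs{v^T(\hat\Gamma-A)v}\le3\eta\,(\E\snorm{z})^2
\le3\eta\Big(\snorm{v}^2+\frac2k\Big)
\le\frac\alpha2\snorm{v}^2+\delta\snorm{v}^2+4\delta.
\]
The first term is at most $\frac12v^TAv$, because
$\snorm{v}^2\le2v^TAv/\lambda_{\min}(A)=v^TAv/\alpha$. The second is at most
$2\delta$, because $\snorm{v}^2\le\E\snorm{Y}^2\le2$.
\end{proof}

\section{Stochastic error terms}\label{sec:stoc}

\begin{lemma}\label{lem:stoc}
Let $\mu_0,\omega_0$ be as in~\eqref{eq:mu0}. With probability at least
$1-2/m^3$,
\[
\norm{\Delta}_{\max}\le\mu_0/2\qquad\text{and}\qquad
\norm{\hat\gamma-\hat\Gamma\beta^*}_\infty\le\mu_0\twonorm{\beta^*}+\omega_0.
\]
\end{lemma}

\begin{proof}
Write $y-X\beta^*=\e-B^{1/2}Z_2\beta^*=L'g$. By the triangle inequality,
$\twonorm{L'}\le M_\e/K+\sqrt D\twonorm{\beta^*}$. Since
$\E\ip{Xe_j,L'g}=-f\tau_B\beta_j^*$,
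\begin{equation}\label{eq:score}
(\hat\gamma-\hat\Gamma\beta^*)_j
=\tfrac1f\big(\ip{Xe_j,L'g}-\E\ip{Xe_j,L'g}\big)+(\hat\tau_B-\tau_B)\beta_j^*.
\end{equation}
Apply Lemma~\ref{lem:pair} with $k=1$ to the $m(m+1)\le m^4$ choices of $u=e_j$ and
$L\in\{L_{e_1},\dots,L_{e_m},L'\}$. With probability at least $1-2/m^3$, each
deviation is at most
\[
\sqrt2\,C_1K^2\big(\sqrt\vp+r\sqrt D\,\big)r\twonorm{L},
\qquad\text{where}\quad\sqrt\vp+r\sqrt D\le2\sqrt D.
\]
As $\twonorm{L_{e_i}}\le\sqrt{2D}$, this gives $\norm{\Delta}_{\max}\le\mu_0/2$.
For $L=L'$, it bounds the first term of~\eqref{eq:score} in absolute value by
$\omega_0+\frac12\mu_0\twonorm{\beta^*}$. By~\eqref{eq:trace}, the second term is
bounded by $\frac12\mu_0\twonorm{\beta^*}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lasso} and Corollary~\ref{cor:RZ}}
\label{sec:prooflasso}

\begin{proof}[Proof of Theorem~\ref{thm:lasso}]
Work on the events of Lemmas~\ref{lem:RE} and~\ref{lem:stoc}, and let
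$v=\hat\beta-\beta^*$. Since $\omega_0\le4C_1KDrM_\e$, the two parts
of~\eqref{eq:lambda} give
\[
\norm{\hat\gamma-\hat\Gamma\beta^*}_\infty\le\lambda/4
\qquad\text{and}\qquad6\delta R\le\lambda/4.
\]
Both $\hat\beta$ and $\beta^*$ are feasible, so $\onenorm{v}\le2R$.
Lemma~\ref{lem:RE} and the optimality of $\hat\beta$ now give
\begin{align*}
\alpha\twonorm{v}^2-\tfrac\lambda2\onenorm{v}\le v^T\hat\Gamma v
&\le2\ip{\hat\gamma-\hat\Gamma\beta^*,v}
+2\lambda\big(\onenorm{\beta^*}-\onenorm{\hat\beta}\big)\\
&\le\tfrac\lambda2\onenorm{v}+2\lambda\big(2\onenorm{v_S}-\onenorm{v}\big).
\end{align*}
Therefore
\[
\alpha\twonorm{v}^2+\lambda\onenorm{v}\le4\lambda\onenorm{v_S}
\le4\lambda\sqrt d\,\twonorm{v}.
\]
Dropping $\lambda\onenorm{v}$ gives the $\ell_2$ bound. The $\ell_1$ bound follows
from $4\lambda\sqrt d\,x-\alpha x^2\le4\lambda^2d/\alpha$ at $x=\twonorm{v}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RZ}]
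We have $\onenorm{\beta^*}\le b_0\sqrt d=R$. Since $C=C_0/\sqrt{c'}\ge K^2$ and
$\vp(s_0)\ge\vp$, we have $M_A\ge K^2\vp/\alpha$. The bound on $d$ gives
$(M_ARr)^2\le\phi b_0^2\le\twonorm{\beta^*}^2$. Hence
$K^3\vp Rr/\alpha\le K\twonorm{\beta^*}$, and the maximum in~\eqref{eq:lambda}
equals its first entry. As $4C_0D_2\ge8C_0D\ge C_2D$, Theorem~\ref{thm:lasso}
applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:conic}}\label{sec:proofconic}

At the sparsity level~\eqref{eq:dconic}, entrywise bounds suffice. In particular,
we do not need the restricted eigenvalue theorem of~\cite{RZ13}, on which the
proof in~\cite{RZ15} relies.

\begin{proof}
Apply Lemma~\ref{lem:stoc} as stated, and once more with $B=0$. Together
with~\eqref{eq:trace}, this shows that with probability at least $1-4/m^3$,
\[
\max\big\{\norm{\Delta}_{\max},\ \norm{\hat\Gamma-A}_{\max},\
\norm{\tfrac1fX_0^TX_0-A}_{\max}\big\}\le\mu,\qquad
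\norm{\hat\gamma-\hat\Gamma\beta^*}_\infty\le\xi.
\]
On this event $(\beta^*,\twonorm{\beta^*})$ is feasible for~\eqref{eq:conic}, so
\[
\lambda\big(\hat t-\twonorm{\beta^*}\big)
\le\onenorm{\beta^*}-\onenorm{\hat\beta}\le\onenorm{v_S}-\onenorm{v_{S^c}}.
\]
Also $\hat t\ge\twonorm{\hat\beta_S}\ge\twonorm{\beta^*}-\onenorm{v_S}$. Hence
\[
\onenorm{v_{S^c}}\le(1+\lambda)\onenorm{v_S},\qquad
\norm{\hat\Gamma v}_\infty\le\mu\hat t+\omega+\xi
\le2\xi+\mu\onenorm{v}/\lambda.
\]
The first inequality remains true when $S$ is replaced by the set $J$ of the $d$
largest coordinates of $v$ in absolute value. Thus
$\onenorm{v}\le(2+\lambda)\sqrt d\twonorm{v_J}$ and
$\twonorm{v_{J^c}}^2\le\onenorm{v_{J^c}}\onenorm{v_J}/d
\le(1+\lambda)\twonorm{v_J}^2$. With $a=\sqrt{v^TAv}$, the $\RE$ condition gives
\begin{equation}\label{eq:cone}
\onenorm{v}\le a\sqrt{\Lambda d},\qquad\twonorm{v}\le a\sqrt\Lambda.
\end{equation}
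By~\eqref{eq:dconic} and~\eqref{eq:cone},
\[
a^2\le\norm{\hat\Gamma v}_\infty\onenorm{v}+\mu\onenorm{v}^2
\le2\xi\onenorm{v}+(1+1/\lambda)\mu\onenorm{v}^2
\le2\xi a\sqrt{\Lambda d}+a^2/2,
\]
so $a\le4\xi\sqrt{\Lambda d}$. Now~\eqref{eq:cone} gives the $\ell_q$ bound for
$q=1,2$, and $\norm{v}_q\le\onenorm{v}^{2/q-1}\twonorm{v}^{2-2/q}$ gives it in
between. Finally, both $\frac1f\twonorm{X_0v}^2$ and
$\frac1f\twonorm{Xv}^2-\tau_B\twonorm{v}^2$ are at most
$a^2+\mu\onenorm{v}^2\le\frac32a^2\le24\Lambda\xi^2d$, while
$\twonorm{v}^2\le16\Lambda^2\xi^2d$.
\end{proof}

\section{Conclusion}

The dependence among the rows of $X$ enters the proof only through the trace and
the norm of the covariance of a single vector $Xu$. Identity~\eqref{eq:idea} then
makes the estimate uniform in $u$. We have confined ourselves to the two main
results of~\cite{RZ15}. We do not treat their refinements for $\tau_B\to0$
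(Theorems~4 and~5 there), or the analysis of gradient descent in~\cite{RZ17}.

\appendix
\section{Proof of Lemma~\ref{lem:pair}}\label{sec:aux}

\begin{theorem}[{Hanson--Wright inequality~\cite[Theorem~1.1]{RV13}}]
\label{thm:HW}
There is an absolute constant $c>0$ with the following property. If $g$ has
independent centered coordinates of $\psi_2$ norm at most $K$, and $H$ is a
nonzero square matrix of matching size, then for all $t>0$,
\[
\mathbb{P}\big(\abs{g^THg-\E g^THg}>t\big)\le
2\exp\Big(-c\min\Big\{\frac{t^2}{K^4\fnorm{H}^2},\
\frac t{K^2\twonorm{H}}\Big\}\Big).
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
We have $\ip{Xu,Lg}=g^THg$ for $H=L_u^TL$, and we may assume $H\ne0$. Take
\[
C_1=\max\{1,7/c\},\qquad
t=C_1K^2\big(\fnorm{H}\sqrt{k\log m}+\twonorm{H}\,k\log m\big).
\]
The minimum in Theorem~\ref{thm:HW} is then at least $C_1k\log m$, so the
probability there is at most $2m^{-7k}$. By~\eqref{eq:Lu},
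$\fnorm{H}\le\sqrt{f\vp}\,\snorm{u}\twonorm{L}$ and
$\twonorm{H}\le\sqrt D\,\snorm{u}\twonorm{L}$. Hence $t/f$ is at most the bound
stated in the lemma.
\end{proof}

\end{document}
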